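\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{eig}[thm]{Properties}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\Ker}{{\rm Ker}}

\begin{document}

\title[Cubic curves]{Cubic curves over supersimple fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parindent0cm
\parskip5pt

\begin{abstract}
Over a supersimple field of characteristic different from $2$ and $3$, we
show that every curve of genus one and period $2^a3^b$ has a rational point.
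This settles the conjecture that such fields are pseudo algebraically closed
for smooth plane cubics and for geometrically rational surfaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be an infinite field. It is called pseudo algebraically closed if
every geometrically integral $K$-variety has a rational point. Hrushovski
\cite{HrPF} showed that such a field has a supersimple theory as soon as it is
perfect and bounded, that is has finitely many extensions of each degree.
Pillay's conjecture (see Conjecture \ref{conj:P} below) is the converse.

Pillay and Poizat \cite{PP} proved that a supersimple field is perfect and
bounded. Pillay, Scanlon and Wagner \cite{PSW} proved that its Brauer group is
trivial, which gives rational points on curves of genus $0$. In genus $1$,
Martin-Pizarro and Pillay \cite{MP} found generic points on elliptic curves
with generic modulus, and Martin-Pizarro and Wagner \cite{MW} on all elliptic
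curves when $K$ has exactly one quadratic extension. These theorems are about
curves with an origin. To our knowledge it has remained open whether a smooth
plane cubic over $K$ has any point at all. This cannot be read off from the
Galois group: there are fields of cohomological dimension $1$ over which even a
cubic surface has no point \cite{CTM}.

We answer this question in characteristic different from $3$. For $p=2$ and
$p=3$, different from the characteristic, we prove that the Weil--Ch\^atelet
group of any elliptic curve over $K$ has no $p$-torsion (Theorem
\ref{thm:main}). There is no condition on the modulus, on the field of
definition of the torsion points, or on the number of extensions of degree $p$.
Outside of the characteristics $2$ and $3$, it follows that smooth plane cubics,
smooth intersections of two quadrics in $\P^3$, cubic hypersurfaces of dimension
at least $2$, and smooth projective geometrically rational surfaces all have
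rational points (Corollary \ref{cor:points}). Theorem \ref{thm:main} holds for
every infinite bounded simple field, thus also for the large simple fields
studied by Pillay and Walsberg \cite{PW}.

We do not prove the whole conjecture, and not even its whole genus one case.
Periods divisible by a prime $p\ge 5$, or by the characteristic, are out of
reach of our argument.

A torsor of period $p$ is controlled by the forms of the isogenies of degree
$p$, and we have to find a point on each of those forms. For $p\le 3$ this
comes down to prescribing the power residues of linear forms vanishing at four
given points of $\P^1$. The argument of \cite{PSW} handles three points. To get
the fourth one, we play two facts against each other. Differences of generic
sets are syndetic, by an argument which is familiar from the stabilizer theorem
\cite{Pi}, \cite{HrAS}. Multiplicative subgroups of finite index are additively
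thick, an observation which goes back to Bergelson and Shapiro \cite{BS}. The
Hales--Jewett theorem, on which the second fact rests, was applied to rational
points on curves by Im and Larsen \cite{IL}.

Section \ref{sec:c} states the conjecture and the results. Section \ref{sec:g}
contains the two facts on generic sets, and section \ref{sec:f} the statement
on four points. In section \ref{sec:h} we show that the vanishing of the
Weil--Ch\^atelet group may be checked after a finite extension, one isogeny at
a time. In section \ref{sec:e} we construct the points. Section \ref{sec:r}
extends the theorem to some abelian varieties and explains what is missing for
the other primes.

\section{Pillay's conjecture}\label{sec:c}

We call a field {\it simple}, resp.\ {\it supersimple}, if it is interpretable
in a structure whose theory is simple, resp.\ supersimple. Our reference for
those theories is \cite{Wa}. A finite extension of a field $K$ is interpretable
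in $K$, so both properties pass to finite extensions.

\begin{conj}[Pillay, see \cite{PSW}]\label{conj:P}
Every geometrically integral variety over an infinite supersimple field has a
rational point.
\end{conj}

\begin{defn}\label{defn:F}
Let $p$ be a prime. A field $K$ is said to {\it satisfy} $({\rm F}_p)$ if it is
infinite and simple, its characteristic is not $p$, and $L^\times/L^{\times p}$
is finite for every finite separable extension $L$ of $K$.
\end{defn}

This condition is inherited by finite separable extensions. By Kummer theory, an
infinite bounded simple field satisfies $({\rm F}_p)$ for every $p$ different
from its characteristic. This applies to infinite supersimple fields, which are
perfect and bounded \cite{PP}, and to large simple fields, which are bounded
\cite{PW}.

A smooth projective curve $C$ of genus one over $K$ is a torsor under its
Jacobian $E$. Its {\it period} is the order of its class in the torsion group
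$H^1(K,E)$. The period divides the degree of any divisor on $C$, and it is $1$
if and only if $C(K)\neq\emptyset$.

\begin{thm}\label{thm:main}
Let $p=2$ or $p=3$, and let $K$ satisfy $({\rm F}_p)$. Then
\begin{equation}\label{c:1}
H^1(K,E)[p]=0
\end{equation}
for every elliptic curve $E$ over $K$.
\end{thm}

\begin{cor}\label{cor:points}
Let $K$ be an infinite supersimple field of characteristic different from $2$
and $3$. Then each of the following has a $K$-rational point.
\begin{itemize}
\item[(P1)] A smooth projective curve of genus one and period $2^a3^b$, for
instance a smooth plane cubic or a smooth intersection of two quadrics in $\P^3$.
\item[(P2)] A cubic hypersurface in $\P^n$, $n\ge 3$, smooth or not.
\item[(P3)] A smooth projective geometrically rational surface.
\end{itemize}
\end{cor}

Both statements are proved in section \ref{sec:e}.

\section{Generic sets}\label{sec:g}

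In this section $L$ is an infinite field, definable without parameters in a
monster model of a simple theory. A set is {\it small} if its cardinality is
less than the degree of saturation, which we take as large as needed.
Independence means non-forking independence. It is symmetric.

An element $a\in L$ is {\it generic over} a small set $A$ if, for any $b\in L$
independent from $a$ over $A$, the sum $a+b$ is independent from $A\cup\{b\}$.
A definable subset of $L$ is {\it generic} if it contains an element which is
generic over a small set of parameters defining it. We use the following
standard facts. For (G1)--(G3) see \cite[Section~3]{Pi}, \cite[Section~4.1]{Wa}
and \cite[Section~3]{PSW}, and for (G4) see \cite[Section~2.4]{Wa}.

\begin{eig}\label{eig}
Let $A\subset B$ be small sets.
\begin{itemize}
\item[(G1)] There are generic elements over $A$, and they are not algebraic
over $A$. An element is generic over $B$ if and only if it is generic over $A$
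and independent from $B$ over $A$.
\item[(G2)] If $a$ is generic over $A$, and $b\in L$, $c\in L^\times$ are
definable over $A$, then $ca+b$ is generic over $A$.
\item[(G3)] An element is generic over $A$ if and only if every $A$-definable
set containing it is generic.
\item[(G4)] Let $(b_n)_{n\ge 0}$ be an $A$-indiscernible sequence, and let $a$
be independent from $b_0$ over $A$. Then there is an $a'$, independent from the
whole sequence over $A$, such that each $(a',b_n)$ has the type of $(a,b_0)$
over $A$.
\end{itemize}
\end{eig}

By (G1), genericity of a definable set does not depend on the parameters
chosen. The non-generic definable sets form an ideal which contains the finite
sets. It is stable under automorphisms of the model, and under the maps
$x\mapsto cx+b$, $c\ne0$.

\begin{lem}\label{lg:1}
If $x$ is generic over $A$ and $y$ is generic over $A\cup\{x\}$, then $x$ is
generic over $A\cup\{y-x\}$.
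\end{lem}
\begin{proof}
By (G2), $y-x$ is generic over $A\cup\{x\}$, hence independent from $x$ over
$A$. We conclude by symmetry and (G1).
\end{proof}

\begin{defn}\label{defn:thick}
Let $S$ be any subset of $L$. It is {\it syndetic} if there is a small set
$F\subset L$ such that $w+F$ meets $S$ for all $w\in L$. It is {\it thick} if
for every small set $F\subset L$ there is a $w\in L$ with $w+F\subset S$.
For definable subsets $X,Y$ of $L$ we set
\begin{equation}\label{g:1}
D(X,Y):=\{w\in L\mid X\cap(Y-w)\text{ is generic}\}.
\end{equation}
\end{defn}

It is immediate from the definition that a thick set meets every syndetic set.

\begin{prop}\label{pg:2}
If $X$ and $Y$ are generic, then $D(X,Y)$ is syndetic.
\end{prop}
\begin{proof}
Let $X,Y$ be defined over $A$. Take $x\in X$ generic over $A$ and $y\in Y$
generic over $A\cup\{x\}$, and put $c=y-x$. By Lemma \ref{lg:1}, the set
$Z:=X\cap(Y-c)$ is generic. Let $M$ be a small model over which it is defined.

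Call a subset $F_0\subset L$ {\it scattered} if $(Z-f)\cap(Z-f')$ is non-generic
for any two distinct $f,f'\in F_0$. We claim that the cardinality of a scattered
set is bounded by a small cardinal. Otherwise the Erd\H{o}s--Rado theorem yields
an $M$-indiscernible sequence $(w_n)$ such that $(w_0,w_1)$ has the same type
over $M$ as a pair of distinct elements of a scattered set. So
$(Z-w_0)\cap(Z-w_1)$ is non-generic. On the other hand, $Z-w_0$ contains an
element $a$ which is generic over $M\cup\{w_0\}$. It is independent from $w_0$
over $M$. The element $a'$ provided by (G4) lies in $(Z-w_0)\cap(Z-w_1)$, and it
is generic over $M\cup\{w_0,w_1\}$ by (G1). This contradiction proves the claim.

Let $F_0$ be a maximal scattered set. It is small. For any $w\in L$ there is an
$f\in F_0$ such that $(Z-f)\cap(Z-w)$ is generic. Translating by $f$, we see that
\[
Z\cap\bigl(Z-(w-f)\bigr)\ \subset\ X\cap\bigl(Y-(w+c-f)\bigr)
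\]
is generic. Thus $w+(c-F_0)$ meets $D(X,Y)$.
\end{proof}

Let now $\chi:L^\times\to\Gamma$ be a surjective homomorphism onto a finite
group, written additively. We assume that the fibres
$C_\gamma:=\chi^{-1}(\gamma)$ are definable without parameters. Whenever we
write $\chi(z)$, it is understood that $z\ne 0$.

\begin{prop}\label{pg:3}
Let $A$ be a small set and $\gamma\in\Gamma$. There is an element $y$, generic
over $A$, such that $y+a\in C_\gamma$ for all $a\in A\cap L$.
\end{prop}
\begin{proof}
The non-generic sets form an ideal. So by (G3) and compactness it is enough to
show that, for a finite non-empty $F\subset L$, the set
$\{y\mid y+F\subset C_\gamma\}$ is generic.

Let $R\subset L^\times$ be a set of representatives for $\Gamma$, and put
$F'=\bigcup_{e\in R}e^{-1}F$. By the Hales--Jewett theorem \cite{HJ}, there is an
$N$ such that any colouring of $(F')^N$ by $\Gamma$ is constant on some
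combinatorial line. As $L$ is infinite, there are $d_1,\dots,d_N\in L$ all of
whose non-empty subsums are non-zero. Let $y_0$ be generic over
$B:=F\cup R\cup\{d_1,\dots,d_N\}$, and give $(f_1,\dots,f_N)$ the colour
$\chi(y_0+\sum_j d_jf_j)$. A monochromatic line yields $B$-definable elements
$b$ and $d\neq0$ such that $\chi$ is constant on $y_0+b+dF'$. Here $d$ is the
sum of the $d_j$ over the moving coordinates of the line.

Put $y_1=(y_0+b)/d$. Then $\chi$ takes a constant value $\kappa$ on $y_1+F'$.
Let $e\in R$ have $\chi(e)=\gamma-\kappa$. The element $y=ey_1$ is generic over
$B$ by (G2), and $y+F\subset e(y_1+F')\subset C_\gamma$.
\end{proof}

\begin{cor}\label{cg:4}
Let $\gamma\in\Gamma$.
\begin{itemize}
\item[(a)] The set $C_\gamma$ is generic.
\item[(b)] If $W\subset L$ is finite, then $\{y\mid y+W\subset C_\gamma\}$ is thick.
\item[(c)] If $X$ is generic, then $D(X,C_\gamma)$ is thick.
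\end{itemize}
\end{cor}
\begin{proof}
For (a), take $A=\{0\}$ in Proposition \ref{pg:3}. Let $F\subset L$ be small.
For (b), take $A=F+W$. For (c), let $A\supset F$ be a small set over which $X$ is
defined, and let $x\in X$ be generic over $A$. Apply Proposition \ref{pg:3} to
$A\cup\{x\}$ to get $y$, and put $w=y-x$. For $f\in F$ we have
$x+(w+f)=y+f\in C_\gamma$, and $x$ is generic over $A\cup\{w\}$ by Lemma
\ref{lg:1}. Hence $w+F\subset D(X,C_\gamma)$.
\end{proof}

\section{Power residues at four points}\label{sec:f}

The four points of this section are $a_1,a_2,a_3$ and $\infty$. They are
arbitrary. In particular nothing is assumed on their cross ratio.

\begin{thm}\label{thm:four}
Let $L$ be an infinite simple field and $p$ a prime such that
$\Gamma:=L^\times/L^{\times p}$ is finite. Let $\chi:L^\times\to\Gamma$ be the
projection, and let $a_1,a_2,a_3\in L$ be distinct. Then there is a
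$\gamma_3\in\Gamma$ with the following property. For all
$\gamma_1,\gamma_2\in\Gamma$, some $t\in L\setminus\{a_1,a_2,a_3\}$ satisfies
\begin{equation}\label{f:1}
\chi(t-a_i)=\gamma_i,\qquad i=1,2,3.
\end{equation}
\end{thm}
\begin{proof}
Name a set of representatives of $\Gamma$. As $\Gamma$ is finite, it does not
change in an elementary extension, and the assertion is a first order sentence
in the $a_i$ and those representatives. After naming the parameters which
interpret $L$, we may thus assume that we are in the situation of section
\ref{sec:g}.

\begin{lem}\label{lf:1}
There are elements $w_\pi\in L$, indexed by $\pi=(\pi_1,\pi_2)\in\Gamma^2$, such
that the two sets
\begin{equation}\label{f:2}
X_i:=\{z\in L\mid \chi(z+w_\pi)=\pi_i\text{ for all }\pi\in\Gamma^2\},
\qquad i=1,2,
\end{equation}
are generic.
\end{lem}
\begin{proof}
We choose the $w_\pi$ one after the other. Let $X_1',X_2'$ be the sets defined by
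the conditions imposed so far, and assume that they are generic. At the
beginning they are equal to $L$. Let $\pi$ be the next index. The set
$D(X_1',C_{\pi_1})$ is syndetic, by Corollary \ref{cg:4}(a) and Proposition
\ref{pg:2}. The set $D(X_2',C_{\pi_2})$ is thick, by Corollary \ref{cg:4}(c). For
$w_\pi$ in their intersection, both sets $X_i'\cap(C_{\pi_i}-w_\pi)$ are generic.
\end{proof}

Put $\lambda=(a_3-a_2)/(a_1-a_2)$ and $\mu=(a_1-a_3)/(a_1-a_2)$. These elements
are non-zero, and
\begin{equation}\label{f:3}
\lambda+\mu=1,\qquad \lambda a_1+\mu a_2=a_3 .
\end{equation}
By Proposition \ref{pg:2}, $D(-\lambda X_1,\mu X_2)$ is syndetic. By Corollary
\ref{cg:4}(b), it contains an element $y$ such that $\chi(y+w_\pi)=0$ for all
$\pi$. Generic sets are infinite, so there are infinitely many pairs
$(z_1,z_2)\in X_1\times X_2$ with $\lambda z_1+\mu z_2=y$. At most one of them
has $z_1=z_2$. We choose another one and put
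\[
v=\frac{z_1-z_2}{a_2-a_1}\neq0,\qquad u=z_1+a_1v .
\]
Then $u-a_1v=z_1$ and $u-a_2v=z_2$, and \eqref{f:3} gives $u-a_3v=y$. For
$t_\pi:=(u+w_\pi)/v$ we obtain
\begin{equation}\label{f:4}
\bigl(\chi(t_\pi-a_1),\chi(t_\pi-a_2),\chi(t_\pi-a_3)\bigr)
=\bigl(\pi_1-\chi(v),\ \pi_2-\chi(v),\ -\chi(v)\bigr).
\end{equation}
Since $v$ does not depend on $\pi$, the theorem holds with $\gamma_3=-\chi(v)$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Simplicity cannot be dropped. Let $L=\C((\varpi))$, so that $\chi$ is the
valuation modulo $p$, and take the $a_i$ in $\C$. Then
$(\gamma_1,\gamma_2)=(1,1)$ forces $\gamma_3=1$, whereas
$(\gamma_1,\gamma_2)=(0,1)$ forces $\gamma_3=0$. This field is bounded and of
cohomological dimension $1$, and the cubic $x^3+\varpi y^3+\varpi^2z^3=0$ has no
point over it.
\end{rmk}

\section{A cohomological reduction}\label{sec:h}

In this section $p$ is any prime and $K$ satisfies $({\rm F}_p)$. The first lemma
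is due to \cite{PSW} for supersimple fields. We include a proof in our setting.

\begin{lem}\label{lh:1}
One has $\cd_p(K)\le1$.
\end{lem}
\begin{proof}
Let $L/K$ be finite separable and contain $\mu_p$, and let $a,b\in L^\times$.
Theorem \ref{thm:four}, with $a_1=0$ and $a_2=1$, yields $t\in aL^{\times p}$
such that $1-t\in bL^{\times p}$. So the symbol $(a,b)=(t,1-t)$ vanishes in
$H^2(L,\mu_p^{\otimes2})$. By the theorem of Merkurjev and Suslin \cite{MS},
symbols generate this group. Hence $H^2(L,\Z/p)=0$. The fixed field of a
$p$-Sylow subgroup $P$ of the absolute Galois group of $K$ is a filtered union
of such fields $L$. Thus $H^2(P,\Z/p)=0$, and $\cd_p(K)=\cd(P)\le 1$ by
\cite[I, \S3.3 and \S4.1]{Se}.
\end{proof}

\begin{prop}\label{ph:2}
Let $A$ be an abelian variety over $K$. If $H^1(L,A)[p]=0$ for some finite
separable extension $L$ of $K$, then $H^1(K,A)[p]=0$.
\end{prop}
\begin{proof}
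Let $I$ be the Galois module induced from $L$ to $K$ by $A[p]$, and let $N$ be
the kernel of the surjective trace map $I\to A[p]$. By Lemma \ref{lh:1},
$H^2(K,N)=0$. By Shapiro's lemma, this shows that the corestriction
$H^1(L,A[p])\to H^1(K,A[p])$ is surjective. So is the map
$H^1(K,A[p])\to H^1(K,A)[p]$, by the Kummer sequence. Their composite factors
through $H^1(L,A)[p]=0$.
\end{proof}

Let $E$ be an elliptic curve over a field $L$ of characteristic different from
$p$, and let $T\in E(L)$ be a point of order $p$. Denote by
$\varphi:E/\langle T\rangle\to E$ the dual of the quotient map. The Weil pairing
with $T$ identifies $\Ker\,\varphi$ with $\mu_p$, whence an exact sequence
\begin{equation}\label{h:1}
E(L)\xrightarrow{\ \delta_T\ }L^\times/L^{\times p}\longrightarrow
H^1(L,E/\langle T\rangle)\xrightarrow{\ \varphi\ }H^1(L,E).
\end{equation}
Let $g\in L(E)$ have divisor $p(T)-p(O)$. For a suitable constant
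$\kappa\in L^\times$, the covering $\varphi$ is obtained by extracting a $p$-th
root of $\kappa g$, so that
\begin{equation}\label{h:2}
\delta_T(P)=\kappa\, g(P)\bmod L^{\times p},\qquad P\in E(L)\setminus\{O,T\},
\end{equation}
see \cite[X.1 and Exercise~10.1]{Si}. We say that $(E,T)$ is {\it saturated over}
$L$ if $\delta_T$ is surjective. In other words, every form of the
$\mu_p$-covering $\varphi$ has an $L$-point. By \eqref{h:2}, this holds as soon
as the values of $g$ on $E(L)\setminus\{O,T\}$ meet all the classes in
$L^\times/L^{\times p}$.

\begin{lem}\label{lh:3}
Let $E'=E/\langle T\rangle$, and assume that $\Ker\,\varphi$ is generated by a
point $T'\in E'(L)$. If $(E,T)$ and $(E',T')$ are saturated over $L$, then
$H^1(L,E)[p]=0$.
\end{lem}
\begin{proof}
Let $\psi:E\to E'$ be the quotient map. The isogeny $\varphi$ identifies
$E'/\langle T'\rangle$ with $E$, and its dual is $\psi$. Applying \eqref{h:1} to
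the two pairs, we see that $\varphi$ and $\psi$ are injective on $H^1$. So is
$\varphi\circ\psi$, which is the multiplication by $p$.
\end{proof}

\section{The existence of the rational point}\label{sec:e}

\begin{prop}\label{pe:2}
Let $L$ satisfy $({\rm F}_2)$, and let $E$ be the elliptic curve
\begin{equation}\label{e:1}
y^2=x(x-a)(x-b),\qquad a,b\in L^\times,\ a\ne b.
\end{equation}
Then, for $T=(0,0)$, the pair $(E,T)$ is saturated over $L$.
\end{prop}
\begin{proof}
We can take $g=x$. Let $\gamma_3$ be given by Theorem \ref{thm:four} for the
points $0,a,b$. For any $\gamma\in\Gamma$, choose $t$ as in \eqref{f:1} with
$\gamma_1=\gamma$ and $\gamma_2=-\gamma-\gamma_3$. Then $t(t-a)(t-b)$ is a
non-zero square, so $t$ is the $x$-coordinate of a point of
$E(L)\setminus\{O,T\}$, and $\chi(t)=\gamma$.
\end{proof}

For $p=3$, the curve $E$ is in general not a cyclic covering of degree $3$ of the
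line. But Cardano's formula shows that it is dominated by one, which is branched
at no more than four points. Cyclic cubic coverings of the line mapping to an
elliptic curve also occur in the study of cubic twists in \cite{FKK}.

\begin{prop}\label{pe:3}
Let $L$ satisfy $({\rm F}_3)$, and let $E$ be the elliptic curve
\begin{equation}\label{e:2}
y^2+axy+y=x^3,\qquad a\in L,\ a^3\ne27.
\end{equation}
Then, for $T=(0,0)$, the pair $(E,T)$ is saturated over $L$.
\end{prop}
\begin{proof}
The divisor of $y$ is $3(T)-3(O)$, so we can take $g=y$. Put $c=a^3/27\neq1$.
Suppose that $s\in L\setminus\{0,1,c\}$ and $\alpha\in L^\times$ satisfy
\begin{equation}\label{e:3}
\alpha^3=\frac{s^2(s-1)}{s-c},
\end{equation}
and define
\begin{equation}\label{e:4}
y=\frac{s(s-1)}{s-c},\qquad \beta=\frac{ay}{3\alpha},\qquad x=\alpha+\beta .
\end{equation}
Then $\alpha^3=sy$ and $\beta^3=cy^2/s$. Therefore
\[
\alpha^3+\beta^3=y\Bigl(s+\frac{c(s-1)}{s-c}\Bigr)
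=y\,\frac{s^2-c}{s-c}=y(y+1).
\]
It follows that $x^3=\alpha^3+\beta^3+3\alpha\beta x=y^2+y+axy$. So $(x,y)$ is a
point of $E(L)\setminus\{O,T\}$, and $\alpha^3=sy$ gives $\chi(y)=-\chi(s)$.

It remains to solve \eqref{e:3} with $\chi(s)$ equal to a given
$\gamma\in\Gamma$. If $c\neq0$, apply Theorem \ref{thm:four} to the points
$0,1,c$, with $\gamma_1=\gamma$ and $\gamma_2=\gamma_3-2\gamma$. If $c=0$, the
right hand side of \eqref{e:3} is $s(s-1)$. We then apply it to $0,1$ and any
third point, with $\gamma_1=\gamma$ and $\gamma_2=-\gamma$. In both cases the
right hand side of \eqref{e:3} is a non-zero cube.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Over a separable closure of $K$, choose a point $T$ of order $p$ on $E$, and let
$(E',T')$ be as in Lemma \ref{lh:3}. There is a finite separable extension $L$ of
$K$ over which both pairs are defined and have the form \eqref{e:1} if $p=2$,
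resp.\ \eqref{e:2} if $p=3$. Indeed, for $p=2$ it suffices that the $2$-torsion
points of $E$ and $E'$ be rational. For $p=3$, a curve with a rational point of
order $3$ has an equation $y^2+a_1xy+a_3y=x^3$, $a_3\neq0$, in which this point is
$(0,0)$. After adjoining a cube root of $a_3$, which is separable, we can rescale
to $a_3=1$. The discriminant is then $a^3-27$.

The field $L$ satisfies $({\rm F}_p)$. By Proposition \ref{pe:2}, resp.\
\ref{pe:3}, both pairs are saturated over $L$. Lemma \ref{lh:3} yields
$H^1(L,E)[p]=0$, and Proposition \ref{ph:2} yields \eqref{c:1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:points}]
The field $K$ is perfect and satisfies $({\rm F}_2)$ and $({\rm F}_3)$. By Theorem
\ref{thm:main}, a class in $H^1(K,E)$ of order $2^a3^b$ is zero. This is (P1).

For (P2) it is enough to treat a cubic surface $X\subset\P^3$. If $X_{\bar K}$ is
a sum of three planes, their intersection is a non-empty linear subspace defined
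over $K$. If it is the sum of a plane and an integral quadric, the plane is
defined over $K$. Otherwise $X$ is geometrically integral. As $K$ is infinite,
Bertini's theorem gives a geometrically integral plane section over $K$. If this
cubic is smooth, we apply (P1). If not, it has exactly one singular point over
$\bar K$, which is rational since $K$ is perfect.

As for (P3), the existence of a rational point is a birational invariant of
smooth projective varieties. By \cite{Is}, we may assume that the surface is a
conic bundle over a conic, or a del Pezzo surface of degree $d$, $1\le d\le9$.
Conics over $K$ have points by Lemma \ref{lh:1}, which settles the first case.
A del Pezzo surface of degree $1$, $5$ or $7$ has a point over any field
\cite[Section~9.4]{Po}. For $d\in\{2,3,4,6,8,9\}$, a general anticanonical divisor
is a smooth curve of genus one. This is Bertini's theorem if $d\ge3$. If $d=2$,
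one takes the inverse image of a line transversal to the branch quartic of the
anticanonical map. As $K$ is infinite, there is such a curve over $K$. It carries
a divisor of degree $d$, so (P1) applies.
\end{proof}

\section{Remarks towards the other primes}\label{sec:r}

Proposition \ref{ph:2} makes the problem geometric, and it is also insensitive to
isogenies. This gives the following complement to Theorem \ref{thm:main}.

\begin{prop}\label{pr:1}
Let $K$ be an infinite supersimple field, and let $p\in\{2,3\}$ be different from
its characteristic. Let $A$ be an abelian variety over $K$ which is isogenous
over $\bar K$ to a product of elliptic curves. Then $H^1(K,A)[p]=0$.
\end{prop}
\begin{proof}
Over a finite extension $L$ of the perfect field $K$, there is an isogeny
$B\to A_L$ with $B$ a product of elliptic curves. Let $N$ be its kernel on
$\bar K$-points. The sequence of torsion groups
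$H^1(L,B)\to H^1(L,A)\to H^2(L,N)$ is exact. The left term has no $p$-torsion by
Theorem \ref{thm:main}, and the right term has none by Lemma \ref{lh:1}. So the
middle term has none, and we apply Proposition \ref{ph:2}.
\end{proof}

\begin{rmks}\label{rmk:rest}
(a) Sections \ref{sec:f} and \ref{sec:h} are valid for every prime $p$ different
from the characteristic. To obtain \eqref{c:1} for $p\ge5$, it would be enough to
show that any pair $(E,T)$ is saturated over all sufficiently large finite
extensions. The restriction $p\le3$ enters only in Propositions \ref{pe:2} and
\ref{pe:3}. There the covering $\varphi$ is dominated by a Kummer covering of the
line, so that its points can be produced from power residues. For $p\ge5$ and $E$
general, we know of no such covering.

(b) If $p$ is the characteristic and $E$ is ordinary, power residues are replaced
by Artin--Schreier classes. The proofs of Proposition \ref{pg:3} and of
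\eqref{f:4} use that $\chi$ is multiplicative, and they do not carry over.

(c) The finiteness condition in $({\rm F}_p)$ is what allows us to apply the
Hales--Jewett theorem. One should not expect it to follow from simplicity. A
stable field with infinitely many square classes is constructed in \cite{CF},
using the recently announced proof of the geometric Lang conjecture.
\end{rmks}

\end{document}
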